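\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite,enumerate,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}

\title{\bf A short proof of Lew's conjecture on the spectral gaps of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a simplicial complex with $n$ vertices whose largest missing face has dimension $d$, and let $\mu_k(X)$ be the least eigenvalue of its reduced $k$-dimensional Laplacian. Lew [J. Combin. Theory Ser. A 169 (2020) 105127] showed that
\[
\mu_k(X)\geq (d+1)(k+1)-dn,
\]
and conjectured that equality forces $X$ to be the join of $n-k-1$ boundaries of $d$-simplices with a possibly empty simplex. Zhan, Huang and Lin proved the conjecture by combining matrix theory with the cohomology of spheres. We give a short proof that uses only the eigenvalue equation. The simplices on which an extremal eigenvector has largest absolute value obey an exchange rule, and this rule determines $X$.
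\end{abstract}

\section{Introduction}\label{sec::intro}

A \textit{simplicial complex} $X$ on a finite vertex set $V$ is a family of subsets of $V$, called \textit{simplices}, that contains all singletons and all subsets of its members. A simplex with $k+1$ vertices has \textit{dimension} $k$, and $X(k)$ is the set of such simplices. The \textit{degree} $\deg_X(\sigma)$ of $\sigma\in X(k)$ counts the members of $X(k+1)$ containing $\sigma$. A \textit{missing face} is an inclusion-minimal subset of $V$ that is not in $X$. Thus a subset of $V$ lies in $X$ exactly when it contains no missing face. We write $h(X)$ for the maximum of $|C|-1$ over all missing faces $C$.

Let $\delta_k$ be the coboundary operator on real $k$-cochains of $X$, and let $\delta_k^*$ be its adjoint. For $-1\leq k\leq\dim(X)$, the least eigenvalue $\mu_k(X)$ of the \textit{reduced $k$-dimensional Laplacian}
\[
L_k=\delta_{k-1}\delta_{k-1}^*+\delta_k^*\delta_k\qquad(\text{where }\delta_{-2}=0)
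\]
is called the $k$-th \textit{spectral gap} of $X$.

These operators go back to Eckmann \cite{Eck44}, who identified the kernel of $L_k$ with the $k$-th real cohomology. A positive lower bound on $\mu_k(X)$ therefore gives a vanishing theorem; see \cite{ABM05} for the case of clique complexes, and \cite{DR02,HJ13} for more on Laplacian spectra. Lew obtained the following bound, which recovers a vanishing theorem of Adamaszek \cite{Ada14}.

\begin{theorem}[{\cite[Theorem 1.1]{Lew20}}]\label{thm::bound}
If $X$ has $n$ vertices and $h(X)=d$, then
\[
\mu_k(X)\geq (d+1)\Big(\min_{\sigma\in X(k)}\deg_X(\sigma)+k+1\Big)-dn\geq (d+1)(k+1)-dn.
\]
\end{theorem}

Write $\Delta_m$ for the complex of all subsets of an $(m+1)$-set, so that $\Delta_{-1}=\{\varnothing\}$, and $\Delta_d^{(d-1)}$ for the complex of all proper subsets of a $(d+1)$-set. The \textit{join} $X*Y$ of complexes with disjoint vertex sets consists of the unions of a simplex of $X$ with a simplex of $Y$, and $X^{*t}$ is the join of $t$ disjoint copies of $X$. Lew \cite[Proposition 1.5]{Lew20} showed that $(\Delta_d^{(d-1)})^{*t}*\Delta_{r-1}$ attains the value $(d+1)(k+1)-dn$ in its top dimension, and he expected no other complex to attain it.

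\begin{conjecture}[{\cite[Conjecture 5.1]{Lew20}}]\label{conj::main}
Suppose that $X$ has $n$ vertices, that $h(X)=d$, and that $\mu_k(X)=(d+1)(k+1)-dn$ for some $k$. Then $\dim(X)=k$ and
\[
X\cong \left(\Delta_d^{(d-1)}\right)^{*(n-k-1)}*\Delta_{(d+1)(k+1)-dn-1}.
\]
\end{conjecture}

Lew settled the case $d=1$, and Zhan, Huang and Lin \cite{ZHL24} settled the general case. Han and Lu \cite{HL25} later extended the bound and the description of its equality case to vertex-weighted Laplacians. In this paper, we give a short elementary proof of the theorem of Zhan, Huang and Lin.

\begin{theorem}[\cite{ZHL24}]\label{thm::main}
Conjecture \ref{conj::main} holds for every $d\geq 1$.
\end{theorem}

The proof in \cite{ZHL24} applies Ger\v{s}gorin's theorem at one simplex where an eigenvector has largest absolute value. Together with degree-sum estimates and a decomposition of $L_k$ into a diagonal part and a positive semi-definite part, this embeds $X$ in a join $Z$ of the required form. To prove that $X=Z$, it then uses the spectral gap of $Z$, a lemma on principal submatrices, the simplicial Hodge theorem, and the vanishing of the top cohomology of proper subcomplexes of a triangulated sphere. Lew's proof for $d=1$ also ends with this topological step.

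We instead read the eigenvalue equation at \emph{every} simplex where the eigenvector has largest absolute value. This gives one exchange rule (Lemma \ref{lem::exchange}), from which both $X\subseteq Z$ and $Z\subseteq X$ follow in a few lines. The degree sums, the decomposition of $L_k$, the spectrum of $Z$, the submatrix lemma and all of the topology are no longer needed.

Several ingredients are taken from earlier work. The inequality in the proof of Lemma \ref{lem::exchange} is Lew's Ger\v{s}gorin estimate, including his way of counting the nonzero terms by means of a missing face. The construction of $Z$ from one simplex, and the use of a sign conflict among three simplices to show that its missing faces are disjoint, are due to Zhan, Huang and Lin \cite[Claims 1--3]{ZHL24}. Passing from one largest entry of an eigenvector to its neighbours is the classical idea behind Taussky's theorem \cite{Tau49}. Our contribution is to see that this last idea can replace the rest of the proof. No result from these papers is assumed below.

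\section{Preliminaries}\label{sec::prelim}

An \textit{ordered simplex} is a tuple $[v_0,\ldots,v_k]$ listing the vertices of a simplex of $X$ without repetition; we use the same letter for the tuple and for its underlying set. A \textit{$k$-cochain} is a real function on the ordered $k$-dimensional simplices that changes sign when two entries are swapped. We extend every $k$-cochain by zero to all other $(k+1)$-tuples of vertices, which preserves this property. The inner product is $\langle\varphi,\psi\rangle=\sum_{\sigma\in X(k)}\varphi(\sigma)\psi(\sigma)$, with each simplex taken in one order.

For an ordered simplex $\sigma=[v_0,\ldots,v_k]$, let $\sigma^i$ be the tuple obtained by deleting $v_i$. On ordered simplices $\sigma$ and $\tau$ of dimensions $k$ and $k-1$, the coboundary operator and its adjoint are given by
\[
\delta_{k-1}\psi(\sigma)=\sum_{i=0}^{k}(-1)^i\psi(\sigma^i)
\qquad\text{and}\qquad
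\delta_{k-1}^*\varphi(\tau)=\sum_{v\in V}\varphi([v,\tau]).
\]
In particular, $L_{-1}$ is multiplication by $|V|$.

For $w\in\sigma$ and $v\in V$, let $\sigma_{w\to v}$ be the tuple obtained from $\sigma$ by writing $v$ in the position of $w$. Also put
\[
B(\sigma)=\{v\in V\setminus\sigma:\ \sigma\cup\{v\}\notin X\}.
\]
In this notation, the standard formula for the Laplacian (see, for example, \cite{DR02}) has no signs. We include its derivation.

\begin{lemma}\label{lem::formula}
Let $k\geq 0$. For every $k$-cochain $\varphi$ and every ordered $k$-dimensional simplex $\sigma$,
\[
L_k\varphi(\sigma)=\big(k+1+\deg_X(\sigma)\big)\varphi(\sigma)+\sum_{v\in B(\sigma)}\sum_{w\in\sigma}\varphi(\sigma_{w\to v}).
\]
\end{lemma}

\begin{proof}
Write $\sigma=[v_0,\ldots,v_k]$. Since $(-1)^i\varphi([v,\sigma^i])=\varphi(\sigma_{v_i\to v})$, we have
\begin{align*}
\delta_{k-1}\delta_{k-1}^*\varphi(\sigma)&=\sum_{v\in V}\sum_{w\in\sigma}\varphi(\sigma_{w\to v})
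=(k+1)\varphi(\sigma)+\sum_{v\notin\sigma}\sum_{w\in\sigma}\varphi(\sigma_{w\to v}),\\
\delta_k^*\delta_k\varphi(\sigma)&=\sum_{v\notin\sigma\cup B(\sigma)}\delta_k\varphi([v,\sigma])
=\sum_{v\notin\sigma\cup B(\sigma)}\Big(\varphi(\sigma)-\sum_{w\in\sigma}\varphi(\sigma_{w\to v})\Big).
\end{align*}
Exactly $\deg_X(\sigma)$ vertices lie outside $\sigma\cup B(\sigma)$, so adding the two lines gives the formula.
\end{proof}

\section{Key lemma}\label{sec::key}

From now on, $X$, $n$, $d$ and $k$ satisfy the hypotheses of Conjecture \ref{conj::main}. Note that $k\geq 0$, because $\mu_{-1}(X)=n>-dn$. Put $t=n-k-1$. Then every $k$-dimensional simplex omits exactly $t$ vertices, and
\[
\mu_k(X)=k+1-dt.
\]
Fix an eigenvector $\varphi$ of $L_k$ for this eigenvalue, scaled so that $\max_\sigma|\varphi(\sigma)|=1$, and let
\[
S=\{\sigma\in X(k):\ |\varphi(\sigma)|=1\}.
\]

\begin{lemma}[Exchange rule]\label{lem::exchange}
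Let $\sigma\in S$, with its vertices in any order, and let $v\in V\setminus\sigma$. Then $\sigma\cup\{v\}\notin X$. Moreover, every missing face $C\subseteq\sigma\cup\{v\}$ has $d+1$ vertices and satisfies
\[
\varphi(\sigma_{w\to v})=-\varphi(\sigma)\qquad\text{for all } w\in C\setminus\{v\}.
\]
In particular, $(\sigma\cup\{v\})\setminus\{w\}\in S$ for all $w\in C$.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $-\varphi$ if necessary, assume that $\varphi(\sigma)=1$. For each $u\in B(\sigma)$, choose any missing face $C_u\subseteq\sigma\cup\{u\}$. It contains $u$, because $\sigma\in X$. If $w\in\sigma\setminus C_u$, then $\sigma_{w\to u}$ contains $C_u$, and hence $\varphi(\sigma_{w\to u})=0$. By Lemma \ref{lem::formula}, the equation $L_k\varphi(\sigma)=k+1-dt$ therefore gives
\[
dt+\deg_X(\sigma)=\sum_{u\in B(\sigma)}\ \sum_{w\in C_u\setminus\{u\}}\big(-\varphi(\sigma_{w\to u})\big)
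\leq\sum_{u\in B(\sigma)}\big(|C_u|-1\big)\leq dt,
\]
where we used $|\varphi|\leq 1$, $|C_u|\leq d+1$ and $|B(\sigma)|\leq t$. It follows that $\deg_X(\sigma)=0$, that is, $B(\sigma)=V\setminus\sigma$, and that both inequalities are equalities. Thus $|C_u|=d+1$ for every $u\in V\setminus\sigma$, and $\varphi(\sigma_{w\to u})=-1$ for every $w\in C_u\setminus\{u\}$. As the choice of $C_v$ was arbitrary, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm::main}}\label{sec::proof}

Fix $\sigma_0\in S$, and write $V\setminus\sigma_0=\{v_1,\ldots,v_t\}$. By Lemma \ref{lem::exchange}, each set $\sigma_0\cup\{v_i\}$ contains a missing face $C_i$ with $d+1$ vertices, and $v_i\in C_i$ because $\sigma_0\in X$.

\begin{claim}\label{claim::disjoint}
The sets $C_1,\ldots,C_t$ are pairwise disjoint.
\end{claim}

\begin{proof}
Suppose that $w\in C_i\cap C_j$ with $i\neq j$. Then $w\in\sigma_0$, so we may order $\sigma_0$ as $[w,\tau]$. Lemma \ref{lem::exchange} gives
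\[
\varphi([v_i,\tau])=-\varphi([w,\tau])=\varphi([v_j,\tau]),
\]
and both $\tau\cup\{v_i\}$ and $\tau\cup\{v_j\}$ lie in $S$. Now apply the lemma to the simplex $[v_i,\tau]$ and the vertex $v_j$. The set $\tau\cup\{v_i,v_j\}$ contains a missing face, which must contain $v_i$ because $\tau\cup\{v_j\}\in X$. Hence $\varphi([v_j,\tau])=-\varphi([v_i,\tau])$. This is a contradiction, since these two values are equal and nonzero.
\end{proof}

\begin{claim}\label{claim::facets}
For any $w_1\in C_1,\ldots,w_t\in C_t$, the set $V\setminus\{w_1,\ldots,w_t\}$ lies in $S$.
\end{claim}

\begin{proof}
For $1\leq i\leq t$, put $\sigma_i=V\setminus\{w_1,\ldots,w_i,v_{i+1},\ldots,v_t\}$. By Claim \ref{claim::disjoint}, the set $\sigma_{i-1}\cup\{v_i\}$ contains $C_i$, and deleting $w_i$ from it leaves $\sigma_i$. So $\sigma_{i-1}\in S$ implies $\sigma_i\in S$ by Lemma \ref{lem::exchange}. Since $\sigma_0\in S$, we obtain $\sigma_t\in S$.
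\end{proof}

A subset of $V$ that contains some $C_i$ is not in $X$. A subset that contains no $C_i$ omits a vertex $w_i$ from each of them, so it is in $X$ by Claim \ref{claim::facets}. Therefore
\[
X=\{F\subseteq V:\ C_i\not\subseteq F\text{ for all }1\leq i\leq t\}.
\]
The sets $C_i$ are disjoint and have $d+1$ vertices each, so this says that
\[
X\cong\left(\Delta_d^{(d-1)}\right)^{*t}*\Delta_{r-1},\qquad\text{where } r=n-(d+1)t=(d+1)(k+1)-dn.
\]
The maximal simplices of this complex have $n-t=k+1$ vertices, so $\dim(X)=k$. This proves Theorem \ref{thm::main}.\qed

\end{document}
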